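# Elastic collisions of chirped pulses in a stabilized Ginzburg–Landau system with any number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider $N$ cubic complex Ginzburg–Landau (CGL) equations coupled by cross-phase modulation, each stabilized by a lossy linear core. Nistazakis *et al.* observed quasi-elastic collisions in simulations of two and three such channels, and conjectured that this behavior extends to more. We prove the conjecture for every $N$ and every spectrally stable pulse, for complete and incomplete collisions alike. The group-velocity spacing $c$ needed to keep the distortion below a small level $d$, for all launch positions, is of exact order $d^{-1}\ln N$. The position shift of order $c^{-2}$ is shown to be a transient, and its initial value is found in closed form for both signs of the dispersion. The residual shift is $O(c^{-3}\ln N)$, and for two channels we derive its leading coefficient. The spectral hypothesis is verified on an open set of parameters, where the results are unconditional.

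PACS: 42.81.Dp, 42.65.Tg, 42.81.Qb

## 1. Introduction

The cubic CGL equation is the simplest model of a fiber link with distributed gain and filtering. Its exact chirped pulse [1] cannot carry data, because the gain also amplifies the background. Malomed and Winful [2] removed this defect by coupling the fiber to a parallel lossy core. Exact pulses of the dual-core system were found, and their stability was tested numerically at anomalous and normal dispersion [3,4]; see the review [5].

Nistazakis, Frantzeskakis, Atai, Malomed, Efremidis and Hizanidis [6] made this system the basis of a wavelength-division-multiplexed (WDM) scheme, with channels interacting through cross-phase modulation (XPM). Their two-channel simulations showed that pulses survive a collision if the group-velocity mismatch is large enough. They gave a three-channel example and conjectured that more channels could be added. A quasi-soliton approximation also led them to the residual shift

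$$\eta\,\Delta T=A^2D/c^2, \tag{1}$$

where $A$ and $\eta$ are the amplitude and inverse width of the pulse, $D$ is the dispersion, and $2c$ is the mismatch. Strongly chirped pulses were beyond the reach of that approximation.

Related work has followed two lines. Formal perturbation theory has been applied to timing shifts in filtered WDM links [7,8] and to many-channel soliton collisions [9]. In particular, Mecozzi and Haus [7] found, in the adiabatic approximation, that filters undo the collision-induced displacement. Rigorous results cover fast collisions of conservative solitons [10], and dissipative pulses before they meet and after they separate [11]. We know of no proof of elasticity for the model of [6], even for $N=2$.

In this paper we work with the full equations and obtain estimates that are uniform in $N$. They establish elasticity, determine how the critical velocity grows with $N$, and replace Eq. (1) by a law valid for arbitrary chirp.

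Section 2 sets out the model and the stability hypothesis. Elasticity and the critical velocity are treated in section 3, and position shifts in section 4. Section 5 verifies the hypothesis in a region of parameters, and section 6 concludes.

## 2. The $N$-channel model and exact solutions for the pulses

### 2.1 The model

The fields $u_j$ and $\phi_j$ in the active and passive cores obey, for $j=1,\dots,N$,

$$i(\partial_z+c_j\partial_t)u_j+\left(\tfrac12D_j-i\right)\partial_t^2u_j-iu_j+\Big(|u_j|^2+\sigma\sum_{l\ne j}|u_l|^2\Big)u_j=K_j\phi_j,$$

$$i(\partial_z+c_j\partial_t)\phi_j+i\Gamma_j\phi_j=K_ju_j. \tag{2}$$

Here $\Gamma_j>0$, $\sigma>0$ (physically, $\sigma=2$), and the $c_j$ are distinct. The choices $(c,-c)$ and $(2c,0,-2c)$ give the systems of [6] with matched velocities in the two cores. The channels may have different coefficients, so normal and anomalous dispersion can be mixed.

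The velocities enter our estimates through

$$v_{jl}=c_j-c_l,\qquad \Theta=\max_j\sum_{l\ne j}|v_{jl}|^{-1},\qquad \Lambda=\max_j\sum_{l\ne j}v_{jl}^{-2}\le\Theta^2.$$

For equally spaced channels, $c_j=2cj$, we have

$$\frac{\ln N}{2c}\le\Theta\le\frac{1+\ln N}{c},\qquad \Lambda\le c^{-2}. \tag{3}$$

### 2.2 Solitary-pulse solutions

We drop the channel index where possible and put $a=1+iD/2$. In its own frame, an isolated channel has the solution $e^{ikz}X_*$ [3], where

$$X_*=(U,\Phi),\qquad U=A\,[\operatorname{sech}\eta\tau]^{1+i\mu},\qquad \Phi=-\frac{iKU}{\Gamma+ik},$$

$$a\eta^2(1+i\mu)(2+i\mu)=iA^2,\qquad a\eta^2(1+i\mu)^2+1-ik=\frac{K^2}{\Gamma+ik}. \tag{4}$$

The chirp is $\mu=(\sqrt{32+9D^2}-3D)/4$. We write

$$\rho^0=|U|^2,\qquad M=\int\rho^0d\tau=\frac{2A^2}{\eta},\qquad b=\frac{K^2k}{\Gamma^2+k^2}.$$

A *pulse* means any member of the family $e^{i\vartheta}X_*(\cdot-T)$.

Let channel $j$ be launched at $t=t_j$ with any phase. Pass to $\tau=t-t_j-c_jz$, and remove the launch phase and the factor $e^{ik_jz}$. With $X_j=(u_j,\phi_j)$, $\rho_j=|u_j|^2$ and $P(u,\phi)=(u,0)$, Eqs. (2) become

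$$\partial_zX_j=F(X_j)+iW_jPX_j,\qquad W_j=\sigma\sum_{l\ne j}\rho_l(z,\tau+s_{jl}),\qquad s_{jl}=t_j-t_l+v_{jl}z, \tag{5}$$

$$F(u,\phi)=\big(au''+(1-ik)u+i|u|^2u-iK\phi,\ -(\Gamma+ik)\phi-iKu\big).$$

Primes on the fields denote $\partial_\tau$.

### 2.3 The linear spectrum

Let $L=DF(X_*)$ and $L_\infty=DF(0)$, regarded as real-linear operators. Symmetry gives $LX_*'=L(iX_*)=0$. Our only hypothesis is the usual one for a stable pulse.

**(S)** *In $L^2$, zero is an isolated eigenvalue of $L$ of algebraic multiplicity two, and the rest of the spectrum lies in $\operatorname{Re}\lambda<0$.*

Each channel is taken from a fixed finite list of pulses satisfying (S). Constants $C$ and symbols $O(\cdot)$ depend only on this list and on $\sigma$. They do not depend on $N$, the velocities, the launch positions or the phases.

For $m=0,1$ and $\alpha\ge0$, let $\mathcal X_{m,\alpha}$ be the space of $C^m$ functions with norm

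$$\|X\|_{m,\alpha}=\max_{n\le m}\sup_\tau e^{\alpha|\tau|}|\partial_\tau^nX|,$$

where the weighted derivatives are required to vanish at infinity. The operators $L$ and $L_\infty$ are bounded perturbations of $\operatorname{diag}(a\partial_\tau^2,0)$, so they generate analytic semigroups.

The essential spectrum of $L$ is the spectrum of $L_\infty$. To its right, all generalized eigenfunctions are smooth and decay exponentially. Hence (S) also holds in $\mathcal X_{m,0}$, where $e^{zL_\infty}$ decays exponentially, and so does $e^{zL}$ on the spectral complement of the kernel.

Conjugation by $\cosh\alpha\tau$ changes $L_\infty$ by a relatively bounded operator of size $O(\alpha)$. We can therefore fix $\alpha>0$ so small that $e^{zL_\infty}$ decays exponentially in $\mathcal X_{1,\alpha}$. We also require that $X_*$ and the null vectors of the adjoint of $L$ decay faster than $e^{-2\alpha|\tau|}$.

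## 3. Collisions between solitary pulses

### 3.1 The perturbation theory

The first tool describes one channel under an integrable force. It is a form of the standard asymptotic-phase construction [12]. Let $S_z$ be the flow of $X_z=F(X)$.

**Lemma 1.** *For $m=0,1$, there is a ball about $X_*$ in $\mathcal X_{m,0}$ on which $S_z$ is defined for all $z\ge0$ and is smooth, with derivatives bounded uniformly in $z$. For $X$ in this ball, $S_zX$ converges to a pulse whose position $\mathcal T(X)$ depends smoothly on $X$.*

*Suppose that $X_z=F(X)+f$, with $f$ continuous and $\varrho=\|X(0)-X_*\|+\int\|f\|\,dz$ small. Then $\|X(z)-X_*\|\le C\varrho$, and*

$$X(z)=S_zX(0)+\int_0^zDS_{z-z'}(X(z'))f(z')\,dz',\qquad \frac{d}{dz}\mathcal T(X)=D\mathcal T(X)f. \tag{6}$$

*If this equation holds for all $z\geq0$, then $X(z)$ converges to a pulse.*

*Proof.* Let $\Pi$ be the spectral projection onto $\ker L$, and let $X_p$ be the pulse with parameters $p=(T,\vartheta)$. Put $\mathcal N_p(Y)=F(X_p+Y)-LY$. This is a bounded polynomial in $Y$, smooth in $p$, with $\mathcal N_p(0)=0$ and $D\mathcal N_0(0)=0$. For $y\in\ker\Pi$, consider

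$$Y(z)=e^{zL}y+\int_0^ze^{(z-z')L}(1-\Pi)\mathcal N_p(Y)\,dz'-\int_z^\infty\Pi\,\mathcal N_p(Y)\,dz'.$$

We work in the norm $\sup_ze^{\lambda_0z}\|Y\|$, with $\lambda_0>0$ smaller than the spectral gap. The implicit function theorem gives a solution that is smooth in small $(p,y)$.

The map $(p,y)\mapsto X_p+Y(0)$ has an invertible derivative at the origin. Every $X$ near $X_*$ therefore satisfies $S_zX=X_p+Y(z)$, with $(p,y)$ smooth in $X$. This proves the first part.

Equations (6) follow by differentiating $S_{z-z'}X(z')$ in $z'$ and by using $\mathcal T\circ S_z=\mathcal T$. They give the bound $C\varrho$ while $X$ is in the ball, so $X$ cannot leave it. Finally,

$$X(z)-S_{z-z_1}X(z_1)=O\Big(\int_{z_1}^\infty\|f\|\,dz\Big)\qquad(z\ge z_1),$$

which gives convergence. ∎

The function $\mathcal T$ is invariant under a common phase rotation and changes sign under $\tau\to-\tau$. Write $\mathcal T_1=D\mathcal T(X_*)$ and $\mathcal T_2=D^2\mathcal T(X_*)$. Then $\mathcal T_1L=0$, so $\mathcal T_1$ is the pairing with an adjoint null vector, normalized by $\mathcal T_1X_*'=-1$. It annihilates even functions.

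The second tool controls the tails. XPM is not small there, since a distant pulse produces a potential of order one. That potential, however, spends little time at any given point.

**Lemma 2.** *Let $\Theta$ be small, and suppose that*

$$|g|+|g'|\le e^{-\alpha|\tau|}\sum_{l\ne j}e^{-2\alpha|\tau+s_{jl}(z)|}.$$

*Then $V(z)=\int_0^ze^{(z-z')L_\infty}(g,0)\,dz'$ satisfies $\|V(z)\|_{1,\alpha}\le C\Theta$.*

*Proof.* Since $L_\infty$ commutes with $\partial_\tau$, it suffices to estimate $\|V\|_{0,\alpha}$. First solve

$$y_z=ay''-\alpha^2|a|^2y+g,\qquad y(0)=0.$$

The kernel of $e^{ha\partial_\tau^2}$ has modulus $|a|^{1/2}G_h$, where $G_h(x)=(4\pi|a|^2h)^{-1/2}e^{-x^2/(4|a|^2h)}$. This Gaussian satisfies

$$e^{-\alpha^2|a|^2h\pm\alpha x}G_h(x)=G_h(x\mp2\alpha|a|^2h),\qquad \int_0^\infty G_h(x-vh)\,dh\le\frac1{|v|}.$$

Insert the bound on $g$, and use the argument $x$ of the $l$-th exponential as the integration variable. With $v_\pm=v_{jl}\pm2\alpha|a|^2$, we obtain

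$$e^{\alpha|\tau|}|y|\le C\sum_{l,\pm}\int e^{-2\alpha|x|}\int_0^\infty G_h\big(\tau+s_{jl}(z)-x-v_\pm h\big)\,dh\,dx\le C\sum_{l,\pm}\frac1{|v_\pm|}\le C\Theta.$$

The difference $V-(y,0)$ solves the $L_\infty$ equation with the force $\big((1-ik+\alpha^2|a|^2)y,\,-iKy\big)$. The exponential decay of $e^{zL_\infty}$ completes the proof. ∎

### 3.2 Complete and incomplete collisions

**Theorem 1.** *There are constants $\delta_0,C>0$ with the following property. Let $N$, the launch positions and the phases be arbitrary. Suppose that $\Theta\le\delta_0$ and $\delta=\max_j\|X_j(0)-X_*\|_{1,\alpha}\le\delta_0$. Then the solution of Eqs. (5) exists for all $z\ge0$, and*

$$\|X_j(z)-X_*\|_{1,\alpha}\le C(\delta+\Theta). \tag{7}$$

*In every channel, $X_j(z)$ converges in $\mathcal X_{1,0}$ to a pulse $e^{i\vartheta_j}X_*(\cdot-T_j)$.*

The pulses may overlap at launch, and any number of them may meet at once.

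*Proof.* Equations (5) are locally well posed in $\mathcal X_{1,\alpha}^N$. Consider an interval on which $Y_j=X_j-X_*$ satisfies $\|Y_j\|_{1,\alpha}\le1$ for all $j$. There $W_ju_j$ obeys the hypothesis of Lemma 2, up to a constant factor. The force $f_j=iW_jPX_j$ also satisfies

$$\|f_j\|_{1,0}\le C\sum_{l\ne j}e^{-\alpha|s_{jl}|},\qquad \int\|f_j\|_{1,0}\,dz\le C\Theta.$$

Lemma 1 gives $\|Y_j\|_{1,0}\le C(\delta+\Theta)$.

To recover the weight, write

$$\partial_zY_j=L_\infty Y_j+i\big(|u_j|^2u_j-|U|^2U,\,0\big)+f_j.$$

The cubic difference is a sum of products of $u_j-U$, or its conjugate, with two factors that are bounded in the weighted norm. Its weighted norm is therefore at most $C\|Y_j\|_{1,0}$. Duhamel's formula and Lemma 2 now give (7).

For small $\delta_0$ the right-hand side of (7) is below $1/2$, so the interval extends to infinity. Convergence follows from Lemma 1. ∎

### 3.3 The critical velocity

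Call a launch of exact pulses *$d$-elastic* if each channel stays within distance $d$ of its pulse family in $\mathcal X_{0,0}$ and converges to a pulse. For $c_j=2cj$, let $c_{\rm cr}(N,d)$ be the least threshold above which every launch is $d$-elastic.

**Theorem 2.** *There is $d_0>0$ such that, for all $N\ge2$ and $0<d\le d_0$,*

$$\frac{\ln N}{Cd}\le c_{\rm cr}(N,d)\le\frac{C\ln N}{d}. \tag{8}$$

*Proof.* The upper bound follows from (3) and (7).

For the lower bound take $t_j=-c_j$, so that all pulses meet at $z=1$. Let $j$ attain the maximum defining $\Theta$. Let $f^0$ be the force $f_j$ computed from the undistorted pulses. By (6) and (7),

$$X_j(z)-X_*=\int_0^ze^{(z-z')L}f^0(z')\,dz'+O(\Theta^2). \tag{9}$$

Moreover,

$$\int_{\mathbb R}f^0dz=\theta\,(iU,0),\qquad \theta=\sigma\sum_{l\ne j}\frac{M_l}{|v_{jl}|}\ge\frac\Theta C,\qquad \int_{\mathbb R}|z-1|\,\|f^0\|\,dz\le C\Lambda.$$

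Hypothesis (S) forces $K\neq0$, so $\Phi\ne0$ and $(iU,0)$ is not tangent to the pulse family. Fix $z_0\in(0,1)$ so small that $e^{z_0L}(iU,0)$ is not tangent either. The semigroup is bounded and analytic, so $\|e^{hL}-e^{z_0L}\|\le C|h-z_0|$ for all $h\ge0$. Equation (9) then yields

$$X_j(1+z_0)=X_*+\theta\,e^{z_0L}(iU,0)+O(\Theta^2).$$

For small $\Theta$, the distance to the family is thus at least $\Theta/C_1$, with a fixed constant $C_1$. Choose $c$ so that $\Theta=2C_1d$. This launch is not $d$-elastic, and (3) gives $c\ge(\ln N)/(4C_1d)$. ∎

The logarithm has a physical origin. Each passing pulse rotates the phase of the active core relative to the passive one, and these rotations all have the same sign.

## 4. Collision-induced position shifts of the pulses

In this section exact pulses are launched, and $\Theta\le\delta_0$, with $\delta_0$ reduced if necessary. Their initial overlap is measured by

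$$E=\max_j\sum_{l\ne j}|v_{jl}|^{-1}e^{-\alpha|t_j-t_l|/2},$$

which is negligible for complete collisions. Unmarked norms are those of $\mathcal X_{0,0}$.

### 4.1 The transient shift

Let $\bar T_j=\int\tau\rho_j\,d\tau\big/\!\int\rho_j\,d\tau$ be the centroid, and let $z_{jl}$ be the zero of $s_{jl}$. In each channel, define

$$\zeta=(i\tau U,0),\qquad \mathcal P(u,\phi)=\frac2M\operatorname{Re}\int\tau\overline Uu\,d\tau,\qquad \mathcal G(z)=\mathcal P\big(e^{zL}L\zeta\big).$$

**Theorem 3.** *Uniformly in $z\ge0$,*

$$\bar T_j(z)=\sigma\!\!\sum_{l:\,0<z_{jl}<z}\!\!\frac{M_l\,\mathcal G_j(z-z_{jl})}{v_{jl}|v_{jl}|}+O\Big(\Theta\Lambda+E+\sum_{l\ne j}\frac{e^{-\alpha|s_{jl}(z)|/2}}{v_{jl}^2}\Big). \tag{10}$$

*The function $\mathcal G$ decays exponentially, and*

$$\mathcal G(0)=D+2\mu+\frac{\pi^2K^2k}{6\eta^2(\Gamma^2+k^2)}. \tag{11}$$

*Consequently $|T_j|\le C(\Theta\Lambda+E)$. For equally spaced channels, $|T_j|\le C(c^{-3}\ln N+E)$.*

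*Proof.* Fix $j$ and suppress it in $v_{jl}$ and $s_{jl}$.

*Removal of the XPM phase.* As is customary for fast collisions, we absorb XPM into a phase. Here we remove only its $\tau$-dependent part. Put $w(z)=W_j(z,0)$ and

$$q=\sigma\sum_l\frac1{v_l}\int_{s_l}^{s_l+\tau}\rho_l(z,y)\,dy,\qquad r=\sigma\sum_l\frac1{v_l}\int_{s_l}^{s_l+\tau}\partial_z\rho_l(z,y)\,dy.$$

Then $q_z=W_j-w+r$. The solution is smooth, and $Z=(e^{-iq}u_j,\phi_j)$ satisfies exactly

$$Z_z=F(Z)+iwPZ+Q(q,Z)-irPZ, \tag{12}$$

where, for $Z=(u,\phi)$,

$$Q(q,Z)=\big(a[2iq'u'+iq''u-q'^2u]-iK(e^{-iq}-1)\phi,\ -iK(e^{iq}-1)u\big).$$

Because $F(X_*)=0$, the part of $Q(q,X_*)$ that is linear in $q$ lies in the range of $L$:

$$Q_1(q)=\big(a[2iq'U'+iq''U]-Kq\Phi,\ KqU\big)=L(iqPX_*). \tag{13}$$

*Estimates.* Let $H(z)=\sum_l|v_l|^{-1}e^{-\alpha|s_l|/2}$, so that $H(0)\le E$ and $\int H\,dz\le C\Lambda$. Let $q^0=\sum_l q_l^0$ denote $q$ with each $\rho_l$ replaced by $\rho^0_l$. For $y$ between $s$ and $s+\tau$,

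$$e^{-2\alpha|y|}\le e^{\alpha(|\tau|-|s|)/2}e^{-\alpha|y|}.$$

Together with (7), this gives, for $n\le2$,

$$|\partial_\tau^nq|\le Ce^{\alpha|\tau|/2}H,\qquad |\partial^n_\tau(q-q^0)|\le C\Theta e^{\alpha|\tau|/2}H.$$

We also have $|q|+|q'|\le C\Theta$, $\|Z-X_*\|_{1,\alpha}\le C\Theta$ and $\int|w|\,dz\le C\Theta$.

XPM drops out of the power balance in each channel:

$$\partial_z\rho=\partial_\tau\big[2\operatorname{Re}(a\bar uu')\big]+2\rho-2|u'|^2+2K\operatorname{Im}(\bar u\phi). \tag{14}$$

The right-hand side vanishes on $X_*$. Subtracting that identity and integrating, we obtain $|r|\le C\Theta e^{\alpha|\tau|/2}H$ from (7). Hence

$$Q(q,Z)-irPZ=Q_1(q^0)+O(\Theta H),\qquad \|Q_1(q^0)\|\le CH. \tag{15}$$

*The odd part.* Apply (6) to (12), and denote the odd part in $\tau$ by a superscript $o$. The map $Y\mapsto DS_h(Y)[iPY]$ commutes with reflection and is Lipschitz uniformly in $h$. Its odd part is therefore $O(\|Y^o\|)$. Since $Z(0)=X_*+O(E)$,

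$$\sup_z\|Z^o\|\le C(E+\Lambda)+C\Theta\sup_z\|Z^o\|.$$

Thus $\|Z^o\|\le C(E+\Lambda)$. Substituting this back, and using (15) and $DS_h(Z)=e^{hL}+O(\Theta)$, we find

$$Z^o(z)=\int_0^ze^{(z-z')L}Q_1(q^0)^o\,dz'+O(\Theta\Lambda+E). \tag{16}$$

*The centroid.* The gauge transformation does not change $\rho_j$, and the even part of $Z$ is $X_*+O(\Theta e^{-\alpha|\tau|})$. Hence $\bar T_j=\mathcal PZ^o+O(\Theta\Lambda+E)$.

The function $q^0_l$ is smooth, with $\|LQ_1(q_l^0)\|\le C|v_l|^{-1}e^{-\alpha|s_l|/2}$. If $0<z_{jl}<z$, we may therefore replace $e^{(z-z')L}$ by $e^{(z-z_{jl})L}$ in the $l$-th term of (16), at a cost $O(|v_l|^{-3})$. We then extend the integral to the real line and use

$$\int_{\mathbb R}q_l^0\,dz=\frac{\sigma M_l}{v_l|v_l|}\,\tau,\qquad Q_1(\tau)=L\zeta.$$

The added tails, and the terms with $z_{jl}\notin(0,z)$, are bounded by $Cv_l^{-2}\big(e^{-\alpha|s_l(0)|/2}+e^{-\alpha|s_l(z)|/2}\big)$. Since $\sum_l|v_l|^{-3}\le\Theta\Lambda$, this proves (10).

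The vector $L\zeta$ lies in the stable subspace, so $\mathcal G$ decays exponentially. Letting $z\to\infty$ in (10) gives the bound on $T_j$.

Finally, $\overline UU'=\frac12(1+i\mu)(\rho^0)'$ and $K\operatorname{Re}(\overline U\Phi)=-b\rho^0$. For any real function $\theta(\tau)$, it follows that

$$2\operatorname{Re}\big(\overline U\,[Q_1(\theta)]_u\big)=-D\rho^0\theta''-(D+2\mu)(\rho^0)'\theta'+2b\rho^0\theta, \tag{17}$$

where the subscript selects the active-core component. Set $\theta=\tau$, multiply by $\tau/M$, and integrate, using $\int\tau^2\rho^0d\tau=\pi^2M/(12\eta^2)$. The result is (11). ∎

For two identical channels with $\sigma=2$ and $v_{12}=2c$, in the window $c^{-1}\ll z-z_{12}\ll1$, Theorem 3 gives

$$\eta\,\bar T_1\simeq\frac{A^2}{c^2}\left[D+2\mu+\frac{\pi^2K^2k}{6\eta^2(\Gamma^2+k^2)}\right].$$

Equation (1) is the first term of this expression. For the parameters quoted in [6], the bracket is about $18.6$ when $D=18$, close to $D$. When $D=-18$ it is about $3.6\times10^2$, so there Eq. (1) has the wrong sign and size.

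In both cases this shift subsequently relaxes to zero. The cancellation found adiabatically in [7] is thus exact at order $c^{-2}$, for any chirp and any intercore coupling that satisfy (S).

### 4.2 The residual shift

Put $\chi=(0,i\Phi)$, and define in each channel

$$\mathcal A=\mathcal T_2[\chi,L\zeta]=\int_0^\infty\mathcal T_1\,D^2F(X_*)\big[e^{zL}\chi,\,e^{zL}L\zeta\big]\,dz,\qquad \mathcal B=\mathcal T_1\zeta.$$

To obtain the integral, differentiate $D\mathcal T(X)F(X)=0$ twice at $X_*$. This shows that the integrand equals $-\frac d{dz}\mathcal T_2[e^{zL}\chi,e^{zL}L\zeta]$. Both coefficients are thus determined by linear single-channel problems.

**Theorem 4.** *Let $N=2$, $v=c_1-c_2>0$, $t_2>t_1$ and $E\le v^{-4}$. As $v\to\infty$,*

$$T_1=-\frac{\sigma^2M_2}{v^3}\big(M_2\mathcal A_1+M_1b_2\mathcal B_1\big)+O(v^{-4}). \tag{18}$$

*Proof.* Put $\epsilon=1/v$, $s=s_{12}$ and $R_l(y)=\int_{-\infty}^y\rho_l^0$. Write $O_*(\epsilon^n)$ for $O(\epsilon^n(1+|s|))$. Every integrand below contains a factor decaying exponentially in $s$, and $dz=\epsilon\,ds$. The factors $1+|s|$ are therefore harmless. The integrals may be extended to $z<0$ because $E\le\epsilon^4$.

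Equation (9) also holds in $\mathcal X_{1,0}$. Since $f^0$ is smooth, $e^{hL}f^0=f^0+O(he^{-\alpha|s|})$. In that norm we get

$$X_l=X_*+i\theta_lPX_*+O_*(\epsilon^2),\qquad \theta_1=\sigma\epsilon R_2(s+\tau),\qquad \theta_2=\sigma\epsilon R_1(s-\tau).$$

Let $\theta=\sigma\epsilon R_2(s)$ and $\theta_\infty=\sigma\epsilon M_2$. In channel 1, the last expansion and (16) give

$$e^{-i\theta}Z=X_*-\theta\chi+O_*(\epsilon^2),\qquad Z^o=\int_{-\infty}^zQ_1(q^0)^o\,dz'+O_*(\epsilon^3).$$

By (6) and (12), $T_1=I_1+I_2+I_3+O(\epsilon^4)$, where

$$I_1=\int w\,D\mathcal T(Z)[iPZ]\,dz,\qquad I_2=\int D\mathcal T(Z)\,Q(q,Z)\,dz,\qquad I_3=-\int D\mathcal T(Z)[irPZ]\,dz.$$

Define $\beta(q)=\mathcal T_1(iKq\Phi,0)$. Since $L(0,q\Phi)=(-iKq\Phi,\,iKqU)$, we also have $\beta(q)=\mathcal T_1(0,iKqU)$.

*The term $I_1$.* By phase invariance, $D\mathcal T(Z)[iPZ]=-D\mathcal T(Z)[i(1-P)Z]$. This function of $Z$ is odd under reflection, so it equals

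$$-\mathcal T_2[\chi,Z^o]-\mathcal T_1[i(1-P)Z^o]+O(\epsilon^3).$$

Insert $Z^o$, use $w=\theta_z+O(\epsilon e^{-2\alpha|s|})$, and integrate by parts:

$$I_1=-\int(\theta_\infty-\theta)\big\{\mathcal T_2[\chi,Q_1(q^0)]+\beta(q^0)\big\}\,dz+O(\epsilon^4).$$

*The term $I_2$.* Phase invariance lets us replace $Z$ by $e^{-i\theta}Z$. The leading term $\mathcal T_1Q_1(q)$ vanishes exactly, by (13).

The terms quadratic in $q$ involve $\int(q^0)^2dz$ and $\int(\partial_\tau q^0)^2dz$. Both integrals are even in $\tau$, so $\mathcal T_1$ annihilates these terms. What remains is

$$I_2=\int\theta\,\big\{-\mathcal T_2[\chi,Q_1(q^0)]+\beta(q^0)\big\}\,dz+O(\epsilon^4).$$

In the remainders, the decay of the adjoint null vector absorbs the growth $e^{\alpha|\tau|/2}$ allowed in $q$.

Because $R_2-M_2/2$ is odd, $\int(2\theta-\theta_\infty)q^0dz$ is even in $\tau$. The $\beta$ terms therefore drop out of $I_1+I_2$. With $\int q^0dz=\sigma\epsilon^2M_2\tau$, we obtain

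$$I_1+I_2=-\sigma^2\epsilon^3M_2^2\mathcal A_1+O(\epsilon^4).$$

*The term $I_3$.* Linearize (14) in channel 2. To leading order, $\partial_z\rho_2$ is the expression (17) evaluated on $\theta_2$. Insert this into $r$, substitute $y=s+x$, and integrate over $s$:

$$\int r\,dz=\sigma^2\epsilon^3M_2\int_0^\tau\big[-D_2(\rho_1^0)'(-x)+2b_2R_1(-x)\big]\,dx+O(\epsilon^4e^{\alpha|\tau|/2}).$$

The odd part of the leading term is $\sigma^2\epsilon^3M_1M_2b_2\,\tau$. Hence $I_3=-\sigma^2\epsilon^3M_1M_2b_2\mathcal B_1+O(\epsilon^4)$, and (18) follows. ∎

## 5. A stability region for the solitary pulses

We now check that (S) is not an empty hypothesis. The stable branch considered here was predicted by the perturbation theory of [2], and our treatment of the band edges follows Kapitula and Sandstede [13]. We use the ray

$$D=\Gamma/\gamma,\qquad K^2=\kappa\Gamma,\qquad \gamma=\tfrac5{18},\qquad \kappa=\tfrac{16}5,$$

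which passes through the point $(D,\Gamma,K)=(18,5,4)$ simulated in [6].

**Proposition.** *For all sufficiently large $\Gamma$ on this ray, there is a pulse satisfying (S) and $\mathcal B\ne0$. These properties persist under small changes of $(D,\Gamma,K)$.*

*Proof.* Put $\epsilon=1/\Gamma$. Use the variables $\Gamma z$ and $\sqrt\gamma\,\tau$, and divide the fields by $\sqrt\Gamma$. Keeping the same letters, we obtain

$$u_z=(\epsilon\gamma+\tfrac i2)u''+\epsilon u+i|u|^2u-i\sqrt{\epsilon\kappa}\,\phi,\qquad \phi_z=-\phi-i\sqrt{\epsilon\kappa}\,u.$$

*Existence.* Equations (4) become $\mu=\frac43\epsilon\gamma+O(\epsilon^3)$, $A^2=\eta^2+O(\epsilon^2)$, $\eta^2=2k+O(\epsilon)$ and

$$g(k):=1-\tfrac23\gamma k-\frac{\kappa}{1+k^2}=O(\epsilon).$$

We have $g(4)>0>g(5)$, and $g'<0$ on $[4,5]$. The implicit function theorem gives a branch that tends to the nonlinear Schrödinger (NLS) soliton $\eta\operatorname{sech}\eta\tau$.

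*The background.* With $x=\omega^2/2$, a mode $e^{\lambda z+i\omega\tau}$ satisfies

$$\lambda=-ix+\epsilon\Big(1-2\gamma x-\frac\kappa{1+\lambda}\Big).$$

If $\operatorname{Re}\lambda\ge0$, then $x<9/5$, and

$$\operatorname{Re}\lambda=\epsilon\Big[1-2\gamma x-\frac{\kappa}{1+x^2}+O(\epsilon)\Big].$$

The bracket is negative. Indeed, the fraction exceeds $1$ for $x\le1$, while for $1\le x\le9/5$ it exceeds $3/4$ and $1-2\gamma x\le4/9$. This contradiction shows that the essential spectrum is stable.

*Eigenvalues away from zero.* Let $\operatorname{Re}\lambda\ge0$, and eliminate the passive core. The eigenvalue problem for the perturbations of $(u,\bar u)$ becomes

$$y''-\operatorname{diag}(\nu_+^2,\nu_-^2)\,y+V_\epsilon y=0,$$

$$\nu_\pm^2=\frac{p_\pm}{\epsilon\gamma\pm i/2},\qquad p_\pm=\lambda\pm ik-\epsilon+\frac{\epsilon\kappa}{1+\lambda\pm ik}.$$

Here $\operatorname{Re}\nu_\pm>0$, and the matrix $V_\epsilon$ decays exponentially and does not depend on $\lambda$. The Birman–Schwinger operator has norm $O(|\nu_+|^{-1}+|\nu_-|^{-1})$. This excludes large eigenvalues, uniformly in $\epsilon$.

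Let $\mathcal E$ be $\nu_+\nu_-$ times the corresponding Fredholm determinant, so that $\mathcal E$ vanishes at eigenvalues. The Green function $e^{-\nu|\tau-\tau'|}/2\nu$ has a rank-one pole at $\nu=0$. Hence $\mathcal E$ is analytic in a neighborhood of $\operatorname{Re}\nu_\pm\ge0$, and it is smooth in $\epsilon$. The Fredholm determinant equals the normalized determinant of the Jost solutions [14].

At $\epsilon=0$ we have $\nu_\pm^2=\eta^2\mp2i\lambda$. Substitution confirms Kaup's solution [15],

$$y=e^{-\nu_+\tau}\big((\nu_++\eta\tanh\eta\tau)^2,\ -\eta^2\operatorname{sech}^2\eta\tau\big),$$

and its counterpart with the components and the indices $\pm$ interchanged. Their limits at $\tau=\pm\infty$ give

$$\mathcal E=\nu_+\nu_-\Big(\frac{\nu_+-\eta}{\nu_++\eta}\Big)^2\Big(\frac{\nu_--\eta}{\nu_-+\eta}\Big)^2\qquad\text{on }\ \nu_+^2+\nu_-^2=2\eta^2.$$

As $\epsilon\to0$, eigenvalues with $\operatorname{Re}\lambda\ge0$ can therefore accumulate only at $0$ and $\pm ik$.

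Near $-ik$ we have $\mathcal E=(C_0+o(1))\nu_++O(\epsilon)$, with $C_0\ne0$. An eigenvalue there would require $p_+=O(\epsilon^2)$. This is impossible, because $\operatorname{Re}p_+\ge\epsilon(\kappa-1+o(1))$. The point $+ik$ is excluded by conjugation.

*Eigenvalues near zero.* For the NLS soliton, zero is an isolated eigenvalue of algebraic multiplicity two in each parity class [16]. The perturbation of $L$ is $O(\sqrt\epsilon)$ as a map from $H^2\times L^2$ to $L^2$. Each class therefore retains a two-dimensional spectral subspace, with a basis satisfying

$$Le_0=0,\qquad Le_1=e_0+\lambda e_1.$$

In the even class, $e_0=iX_*$, and $e_1$ tends to $(\partial_kU,0)$, the derivative being taken along the NLS family. In the odd class, $e_0=-X_*'$, and $e_1$ is a multiple $1+o(1)$ of the spectral projection of $\zeta$.

Let $I$ be a symmetry-invariant functional with balance law $dI/dz=J$. Linearization gives $DI(X_*)L=DJ(X_*)$ and $DI(X_*)e_0=0$. Thus

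$$\lambda=\frac{DJ(X_*)e_1}{DI(X_*)e_1}.$$

In the even class, take $I=\int(|u|^2+|\phi|^2)$. Then

$$J=2\epsilon\int(|u|^2-\gamma|u'|^2)-2\int|\phi|^2.$$

The passive component of $Le_1=e_0+\lambda e_1$ shows that the passive component of $e_1$ is $\partial_k\Phi+o(\sqrt\epsilon)$. Along the NLS family, $J=2\epsilon Mg(k)$ and $M\propto\sqrt k$. Therefore

$$\lambda_{\rm even}=4\epsilon kg'(k)+o(\epsilon)<0.$$

In the odd class, take $I=\operatorname{Im}\int(\bar uu'+\bar\phi\phi')$. Then

$$J=2\operatorname{Im}\int\big(\epsilon\bar uu'-\epsilon\gamma\bar u'u''-\bar\phi\phi'\big).$$

The passive component of $e_1$ is now $i\tau\Phi+\Phi'/(1+ik)+o(\sqrt\epsilon)$. With $\int|U'|^2=\frac23kM+o(1)$, we find

$$\frac{\lambda_{\rm odd}}{2\epsilon}=1-2\gamma k-\frac{\kappa}{1+k^2}\Big(1+\frac{4k^2}{3(1+k^2)}\Big)+o(1)=-\frac{4k}3\Big(\gamma+\frac{\kappa k}{(1+k^2)^2}\Big)+o(1)<0.$$

The last equality uses $g(k)=O(\epsilon)$. This proves (S).

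In the odd class, $\mathcal T_1e_0=1$ and $\mathcal T_1Le_1=0$. Hence $\mathcal T_1\zeta=-(1+o(1))/\lambda_{\rm odd}\ne0$.

Small changes of the parameters preserve the two symmetry eigenvalues, the spectral gap, and the inequality $\mathcal B\ne0$. ∎

Along this ray, in the original units, $b$ tends to a positive limit while $M\to\infty$. The ratio $b/M$ thus takes a continuum of values. With channel 1 fixed, the coefficient in (18) vanishes for at most one value of $b_2/M_2$. The exponent $3$ in Theorem 3 therefore cannot be improved in general.

## 6. Conclusion

Stable pulses of the dual-core Ginzburg–Landau system survive collisions among any number of channels. The velocity spacing needed for a prescribed small distortion grows exactly as $\ln N$. The displacement of order $c^{-2}$ has the initial value (11) and then relaxes away. The residual displacement is $O(c^{-3}\ln N)$, with leading term (18) for two channels.

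These results hold for every pulse satisfying (S). We have proved (S) only on an open, weakly dissipative set with anomalous dispersion. At $\Gamma=5$, and at normal dispersion, the evidence for it remains the simulations of [3,4,6]. The constants in (8) are not numerical, and the lower bound concerns distortion rather than destruction of a pulse. We have not shown that the coefficient in (18) is nonzero for two identical channels. Pulse trains, and unequal group velocities in the two cores, remain to be treated.
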